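# A noncommutative knot DGA for surfaces in four-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuda attached four differential graded algebras to a diagram of a surface-knot and stated that their stable tame isomorphism classes are invariants. We show that this statement fails for every surface-knot, and we replace it by a stronger invariance theorem. From any diagram of an oriented surface-link we construct an explicit, finitely generated, fully noncommutative DGA that is invariant up to stable tame isomorphism. It specializes to a corrected form of Matsuda's algebras. It detects topologically unknotted surfaces, and it distinguishes arbitrarily many 2-knots with the same knot quandle.

## 1. Introduction

### Previous work

Ng [Ng1, Ng2] constructed combinatorial DGAs for classical knots. A fully noncommutative version, in which the coefficients do not commute with the generators, appears in [EENS]. Its degree-zero homology detects the unknot through its relation to the group ring [CELN].

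For surfaces in $\mathbb R^4$, Ng and Gadgil [Ng1] defined a cord ring and showed that it distinguishes many spun knots from the trivial 2-knot. Yeung [Y] and Okamoto [O] defined related invariants in all dimensions by homotopical and string-topological methods.

The strongest statement I know for broken surface diagrams is Matsuda's [M1, Theorem 1.1]. He defines four DGAs $CR^{\varepsilon\delta}(D)$ over a central ring $\mathbb Z[\mu^{\pm1}]$. They are built from the sheets, double curves, triple points and positive branch points of a diagram $D$. His theorem states that their stable tame isomorphism classes depend only on the surface-knot. His separate construction from marked graph diagrams [M2] is not considered here.

### Results

Matsuda's statement has to be corrected before it can be strengthened.

**Theorem A.** For every diagram $D$, the four algebras $CR^{\varepsilon\delta}(D)$ are tamely isomorphic. Every surface-knot has infinitely many diagrams whose algebras are pairwise not quasi-isomorphic.

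Thus Theorems 1.1 and 1.2 of [M1] do not hold as stated. The algebras omit the topology of the sheets and double curves, and they omit the negative branch points.

Call a diagram *cellular* if all its sheets are discs and all its double curves are arcs. Let $CR_\sharp^{\varepsilon\delta}(D)$ be defined by Matsuda's formulas using *all* branch points.

**Theorem B (main theorem).** Let $D$ be any diagram of an oriented surface-link $F$. Section 3 defines a finitely generated DGA $\mathcal A(D)$ over noncentral coefficients $\mathbb Z[t^{\pm1}]$. For connected $F$ it has a refinement $\widehat{\mathcal A}(D)$ over noncentral coefficients $\mathbb Z[\pi_1(F)\times\langle t\rangle]$.

1. The stable tame isomorphism classes of $\mathcal A(D)$ and $\widehat{\mathcal A}(D)$ are isotopy invariants of $F$. For $\widehat{\mathcal A}$, the coefficient rings are identified by the isotopy.
2. Every $F$ has a cellular diagram. For cellular $D$, making $t=-\mu$ central in $\mathcal A(D)$ gives $CR_\sharp^{\varepsilon\delta}(D)$ up to stable tame isomorphism. Hence $CR_\sharp^{\varepsilon\delta}$, computed from cellular diagrams, is an invariant.

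For 2-knots, $\widehat{\mathcal A}=\mathcal A$. The next two theorems use the noncentral coefficients.

**Theorem C.** Let $F$ be a surface-knot of any genus. Then $t$ is central in $H_0\widehat{\mathcal A}(F)$ if and only if $\pi_1(\mathbb R^4\setminus F)\cong\mathbb Z$.

The last condition is equivalent to $F$ being topologically unknotted. This is [FQ, Theorem 11.7A] in genus 0, [CP] in genus at least 3, and the recent preprint [Co] in genera 1 and 2.

**Theorem D.** For every $N$ there are $2^N$ 2-knots with isomorphic knot quandles and isomorphic $H_0\mathcal A$, whose DGAs $\mathcal A$ are pairwise not quasi-isomorphic over $\mathbb Z[t^{\pm1}]$.

These are Tanaka's knots [T], which he distinguished by cocycle invariants. What is new is that the DGA separates them, using its triple-point terms.

I do not prove that $\mathcal A$ agrees with the Legendrian contact homology of the conormal bundle.

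## 2. Algebra

### 2.1 Stable tame isomorphism

Put $\Lambda=\mathbb Z[t^{\pm1}]$. A DGA is a free product $\Lambda*\mathbb Z\langle a_1,\dots,a_n\rangle$ with $|a_k|\ge0$ and a differential of degree $-1$ vanishing on $\Lambda$.

A tame isomorphism is a composite of renamings and graded substitutions $a_k\mapsto\pm t^ra_kt^s+w$, with $w$ free of $a_k$. A stabilization adjoins generators $a,b$ with $\partial a=b$. The ideal $(a,b)$ is acyclic, so stabilization preserves homology. We write $\sim$ for stable tame isomorphism. Making $t$ central preserves $\sim$.

**Lemma 1** (after Chekanov [Ch]). Let $a_1,b_1,\dots,a_r,b_r$ be distinct generators of $\mathcal A$. Suppose $\partial a_k=\pm b_k+w_k$, where $w_k$ is free of $b_k,\dots,b_r$. Then $\mathcal A'=\mathcal A/(a_k,\partial a_k)_k$ is free on the remaining generators, and $\mathcal A\sim\mathcal A'$.

*Proof.* After a tame change of generators, $\partial a_k=b_k$. Let $(\mathcal A'',\partial'')$ be the stabilization of $\mathcal A'$ by these pairs. Define $\psi:\mathcal A\to\mathcal A''$ to fix all $a_k,b_k$, and define it on each other generator $c$ by induction on degree.

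Consider the subalgebra generated by the pairs and the generators of degree less than $|c|$. The cycle $\psi(\partial c)-\partial''c$ lies in its acyclic ideal $(a_k,b_k)_k$. It therefore equals $\partial''w$ for some $w$ in that ideal. Put $\psi(c)=c+w$. This gives a tame chain isomorphism. ∎

### 2.2 Points and paths

We factor generators through an auxiliary object, as Berest, Eshmatov and Yeung do for classical links [BEY].

Let $\mathcal C$ be a nonnegatively graded dg category with objects $0,1$. Write $\mathcal C_{ab}$ for the morphisms $b\to a$, and let $t\in\mathcal C_{11}$ be a unit of degree 0.

A *point* is a pair $p=(u,v)\in\mathcal C_{01}\times\mathcal C_{10}$ of degree 0 with $vu=1-t$. Put $M_p=1-uv$. Then
$$M_p^{-1}=1+ut^{-1}v,\qquad M_pu=ut,\qquad vM_p=tv.$$
Define
$$p*q=(M_qut^{-1},\ tvM_q^{-1}).$$
We have $M_{p*q}=M_qM_pM_q^{-1}$, and it follows that the points form a quandle.

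A *path* from $p=(u,v)$ to $p'=(u',v')$ is a triple $\gamma=(\alpha,\beta,\epsilon)$ of degrees $1,1,2$ with
$$\partial\alpha=u'-u,\qquad\partial\beta=v'-v,\qquad\partial\epsilon=\beta u'+v\alpha.\tag{1}$$
Paths form a groupoid under the left-to-right composition
$$(\alpha,\beta,\epsilon)(\alpha',\beta',\epsilon')=(\alpha+\alpha',\ \beta+\beta',\ \epsilon+\epsilon'-\beta\alpha').$$
The identities are $(0,0,0)$, and $\gamma^{-1}=(-\alpha,-\beta,-\epsilon-\beta\alpha)$.

For $\gamma:p\to p'$ as above and a point $q=(u_q,v_q)$, put $N=-(\alpha v'+u\beta)$, so that $\partial N=M_{p'}-M_p$. Define
$$\begin{aligned}
\gamma*q&=(M_q\alpha t^{-1},\ t\beta M_q^{-1},\ t\epsilon t^{-1})&&:\ p*q\to p'*q,\\
q*\gamma&=(Nu_qt^{-1},\ -tv_qM_p^{-1}NM_{p'}^{-1},\ 0)&&:\ q*p\to q*p'.
\end{aligned}\tag{2}$$
Both satisfy (1), by direct substitution. Both are identities when $\gamma$ is an identity. All these operations commute with dg functors that preserve $t$.

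### 2.3 Presentations

A *presentation* $P$ has finitely many cells of dimensions 0, 1 and 2. It defines a category $\mathcal C(P)$, obtained from $t^{\pm1}$ by freely adjoining the following.

- For each vertex $j$, a point $(u_j,v_j)$, also written $j$.
- For each edge $x$, a path $(u_x,v_x,e_x)$, also written $x$, between two specified quandle words in the vertices.
- For each face $f$, generators $u_f,v_f,e_f$ of degrees $2,2,3$.

A face has two specified *sides*. These are paths $(\alpha,\beta,\epsilon)$ and $(\alpha',\beta',\epsilon')$ from a point $(u,v)$ to a point $(u',v')$, lying in the subcategory generated by the vertices and edges. Set
$$\partial u_f=\alpha-\alpha',\qquad\partial v_f=\beta-\beta',\qquad\partial e_f=\epsilon-\epsilon'-v_fu'-vu_f.\tag{3}$$
Equation (1) gives $\partial^2=0$.

Put $\mathcal A(P)=\mathcal C(P)_{11}$. This DGA is free on the $e_\sigma$ and the products $v_\sigma u_\rho$, except that $v_ju_j=1-t$ for each vertex $j$.

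Below, $W$ denotes a composite of operations $*j$ and their inverses, with $j$ ranging over vertices.

**Lemma 2.** The following operations preserve $\mathcal A(P)$ up to $\sim$.

**(a)** Suppose an edge $x$ has endpoints $W(j)$ and $q$, where the vertex $j$ occurs in neither $W$ nor $q$. Delete $x$ and $j$. Elsewhere, substitute $W^{-1}(q)$ for $j$ and the identity for $x$.

**(b)** Suppose one side of a face $f$ is $\delta\,W(x^{\pm1})\,\delta'$, where the edge $x$ occurs in none of $\delta$, $\delta'$ and the other side. Delete $f$ and $x$. Elsewhere, substitute for $x$ the path that makes the two sides equal.

**(c)** Exchange the sides of a face, or compose both sides with the same path.

We call (a) and (b) *cancellations*.

*Proof.* Applying $*j$ to the generators of a cell $\sigma\ne j$ is tame. Indeed,
$$v_jM_ju_\sigma=t\,v_ju_\sigma,\qquad v_\rho M_ju_\sigma=v_\rho u_\sigma-(v_\rho u_j)(v_ju_\sigma),$$
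and similarly for $v_\sigma$. For $\dim\sigma>0$, it is also tame to add to $u_\sigma$, $v_\sigma$ or $e_\sigma$ an expression free of that generator. Hence reversing an edge, or composing it with paths free of that edge, is tame.

In (a) we may therefore assume $x:q\to j$. Apply Lemma 1 to the following pairs, in this order:

- $(e_x,\ v_xu_j)$, then $(v_xu_x,\ v_ju_x)$;
- $(v_\sigma u_x,\ v_\sigma u_j)$ and $(v_xu_\sigma,\ v_ju_\sigma)$ for $\sigma\ne j,x$, by increasing $\dim\sigma$.

To check the hypothesis, consider a monomial of $(\partial v_\sigma)u_x$. Its last factor is some $v_\rho u_x$, which is the second member of a pair only for $\rho=j$. Its other factors have degree less than $\dim\sigma$. The term $v_x\partial u_\sigma$ is symmetric, and the remaining terms are read off from (1).

In (b) we may assume that the first side of $f$ is $x$. Use the pairs:

- $(e_f,\ e_x)$, then $(v_fu_f,\ v_fu_x)$;
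- $(v_\sigma u_f,\ v_\sigma u_x)$ and $(v_fu_\sigma,\ v_xu_\sigma)$ for $\sigma\ne x,f$, by increasing $\dim\sigma$;
- finally $(v_xu_f,\ v_xu_x)$.

The same degree argument applies. In both cases the stated substitution kills the first member of each pair and fixes the unpaired generators. So it identifies the quotient in Lemma 1 with the algebra of the new presentation.

In (c), exchanging sides negates $u_f,v_f,e_f$. Composing with $(\alpha_0,\beta_0,\epsilon_0)$ on the left replaces $e_f$ by $e_f+\beta_0u_f$. Composing on the right replaces it by $e_f-v_f\alpha_0$. ∎

## 3. The DGA of a diagram

Let $D$ be a diagram of $F$, given by a generic projection $\pi:F\to\mathbb R^3$. The *lower decker set* is the closure of the set of lower preimages of double points. Cutting $F$ along it gives a compact surface $S$, whose components are the *sheets*.

As in [M1], five double curves are labelled at a triple point. The top–middle curve $tm$ passes through it. The other two are cut there, into $mb^\pm$ and $tb^\pm$. Let $E$ be the disjoint union of the resulting *double curves*. Each is a compact arc or a circle, oriented by the normals of the over- and under-sheets.

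A point $y\in E$ determines three points of $S$. The point $y^o$ is on the over-sheet. The points $y^-,y^+$ are on the under-sheets, with the normal of the over-sheet pointing towards $y^+$.

Triangulate $\pi(F)$ with its singular strata as subcomplexes. This gives cell structures on $S$ and $E$. For an edge $c$ of $E$, orient $c^-,c^o,c^+$ as $c$ is oriented. Orient the other edges arbitrarily.

The presentation $P(D)$ has the following cells.

1. The vertices, edges and triangles of $S$. The sides of a triangle are its boundary loop and the identity.
2. For each vertex $y$ of $E$, a *crossing edge* $[y]:y^-*y^o\to y^+$.
3. For each edge $c:y\to z$ of $E$, a *band face* $[c]$ with sides
$$[y]\,c^+\qquad\text{and}\qquad(y^-*c^o)\,(c^-*z^o)\,[z].$$
4. For each branch point $y$, a face with sides $[y]$ and the identity. Here $y^-=y^o=y^+$.
5. For each triple point, a face with sides
$$([mb^-]*h)\,[tb^+]\qquad\text{and}\qquad\big((b*h)*[tm]\big)\,([tb^-]*m^+)\,[mb^+].\tag{4}$$

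In (4), $h$ is the top vertex and $m^\pm$ are the middle vertices. The bottom vertices are $b=b^{--},b^{-+},b^{+-},b^{++}$. The crossing edges are
$$[tm]:m^-*h\to m^+,\qquad[mb^\pm]:b^{\pm-}*m^\pm\to b^{\pm+},\qquad[tb^\pm]:b^{-\pm}*h\to b^{+\pm}.$$
Both sides of (4) run from $(b*m^-)*h=(b*h)*(m^-*h)$ to $b^{++}$.

**Definition.** $\mathcal A(D)=\mathcal A(P(D))$.

By Lemma 2 and its proof, the arbitrary orientations and the base points of the triangles do not matter.

The cells of $P(D)$ form a cell decomposition of $F$. To see it, thicken each lower decker curve to a band. Each crossing of bands is a square, and each free end is capped by a monogon.

## 4. Invariance: proof of Theorem B(1)

A disc or tree in $S$ collapses to any one of its vertices, and each elementary collapse is a cancellation. We call this *contracting* the disc or tree. It replaces all its edges by identities.

Suppose all sheets adjacent to a double arc have been contracted. Its band faces then have sides $[y]$ and $[z]$. Cancelling them *contracts* the arc to a single crossing edge.

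### 4.1 Subdivision

Two triangulations have a common subdivision, so it suffices to compare a triangulation with a subdivision.

In each old edge of $S$, contract all subedges except the first. The band faces of the contracted subedges then cancel the new crossing edges. The first subedge of each old edge $c$ of $E$ is left with exactly the old face $[c]$.

Inside each old triangle, contract a forest joining the interior vertices to the boundary. Cancel the remaining interior edges along the dual tree. One face remains, and by Lemma 2(c) it may be replaced by the old triangle. This recovers the old presentation.

### 4.2 Roseman moves

Diagrams of isotopic surface-links are related by the seven Roseman moves [R]. We number them as follows:

- I and II: birth and saddle of branch points;
- III and IV: birth and saddle of double curves;
- V: birth of two triple points;
- VI: passage of a branch point through a sheet;
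- VII: the tetrahedral move.

A move is supported in a ball $B\subset\mathbb R^3$. Over $B$, the surface consists of discs $\Delta_1,\dots,\Delta_n$, $n\le4$, each passing above the later ones. Choose triangulations of the two diagrams that agree outside the interior of $B$, with the parts in $B$ as subcomplexes. On each side, the cells over $B$ form a subpresentation $L$. Choose a vertex $j_a$ on each $\partial\Delta_a$.

**Lemma 3.** On either side of the move, cancellations reduce $L$ to the vertices $j_1,\dots,j_n$.

*Proof.* Treat the discs from top to bottom. Suppose the discs above $\Delta_a$ have been reduced. Their edges have become identities, and their vertices have become words in $j_1,\dots,j_{a-1}$.

First suppose $\pi$ embeds $\Delta_a$. In the faces of $\Delta_a$, the paths $c^o$ and $[tm]$ belong to higher discs, so the factors containing them are now identities. Each face therefore involves just its geometric boundary edges, each once, acted on by words in the higher vertices. Likewise, each edge joins its two geometric endpoints, acted on by such words. Hence a cellular collapse of $\Delta_a$ to $j_a$ is a sequence of cancellations.

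Discs that are not embedded occur only in moves I, II and VI.

*Move I.* There is one annular sheet and one double arc $E$, which joins two branch points. The arc $E^o$ and one of $E^\pm$ bound a disc in the sheet. Call the other arc $E'$.

Collapse the sheet onto the union of this disc and $E'$. Then contract the disc and all but one edge of $E'$. Of the sheet, one vertex $j$ and one loop $x$ remain.

Let $c$ be the edge of $E$ corresponding to $x$. The two branch faces and the band faces other than $[c]$ cancel all crossing edges, replacing them by identities. The sides of $[c]$ are now the identity and either $x$ or $x*j$. Cancel $[c]$ against $x$.

*Move II.* Contract the sheets, which are discs, and the double arcs. On one side there remain one vertex and two edges, each cancelled by its branch face. On the other side there remain two vertices $j,j'$ and one edge, either $j*j\to j'$ or $j*j'\to j'$. Cancelling it identifies $j$ with $j'$.

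*Move VI.* Contract the sheets and double arcs of the disc containing the branch point. If it is the upper disc, there remain one vertex and one edge, and the branch face cancels the edge.

Suppose it is the lower disc. The branch face again cancels the edge ending at the branch point. On the side without a triple point, this leaves two vertices joined by one edge.

On the side with a triple point, the other piece of the self-intersection curve is one of $mb^\pm$. It occurs exactly once in (4), so it cancels against that face. This leaves a chain of three vertices and two edges.

On both sides the remaining edges have the upper disc as over-sheet. The remaining tree therefore cancels down to any chosen vertex. ∎

Perform these cancellations in the two global presentations. Both now consist of $j_1,\dots,j_n$ and the cells not over $B$. The boundaries of those cells involve $L$ only through cells over $\partial B$. It remains to compare the two substitutions there.

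Every edge over $\partial B$ has become an identity. Every vertex has become a point of the category generated by $j_1,\dots,j_n$. These points form the unique quandle colouring of the local diagram that takes the value $j_a$ at $j_a$. It is unique because each substitution (a) is forced by a colouring relation.

Quandle colourings extend across a Roseman move without changing the boundary colours [CJKLS]. So the two substitutions agree, and the reduced presentations are identical. This proves the invariance of $\mathcal A$.

### 4.3 Peripheral coefficients

Let $F$ be connected, and let $\Pi=\pi_1(F)$ act on the right on the universal cover $\widehat F$. Replace $\Lambda$ by $\mathbb Z[\Pi\times\langle t\rangle]$, and allow elements of $\Pi$ as units in tame substitutions. Adjoin generators for all cells of $\widehat F$, subject to
$$u_{\sigma\lambda}=u_\sigma\lambda,\qquad v_{\sigma\lambda}=\lambda^{-1}v_\sigma,\qquad e_{\sigma\lambda}=\lambda^{-1}e_\sigma\lambda\qquad(\lambda\in\Pi).$$

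The elements $M_p$ and $N$ are unchanged by this action. So $*$ is equivariant in its left argument and invariant in its right argument. The formulas of §3 therefore make sense on $\widehat F$, with arbitrary lifts of the right arguments. They define $\widehat{\mathcal A}(D)$.

Choosing one lift of each cell gives finitely many free generators, and changing the lifts is tame. Every cancellation in §§4.1–4.2 takes place within a closed cell or a disc $\Delta_a$, over which the cover is trivial. Choose the lifts in a single copy of that cell or disc. The same cancellations then prove the invariance of $\widehat{\mathcal A}$. ∎

## 5. Matsuda's algebras

Let $P_0(D)$ have one vertex for each sheet, one crossing edge for each double curve, and the faces of types 4 and 5. If $D$ is cellular, contracting all sheets and double arcs turns $P(D)$ into $P_0(D)$.

**Proposition 4.** Make $t=-\mu$ central. For every $D,\varepsilon,\delta$, the algebra $CR_\sharp^{\varepsilon\delta}(D)$ is tamely isomorphic to $\mathcal A(P_0(D))$. The same holds for $CR^{\varepsilon\delta}(D)$ if the faces of negative branch points are omitted.

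*Proof.* Write Matsuda's two-index generators as products $V_\sigma U_\rho$. For sheets, put $U_j=u_j$ and $V_j=v_j$. For double curves and branch points, put
$$V_\sigma=v_\sigma,\qquad U_\sigma=tu_\sigma,\qquad a_2(x)=\mu e_x,\qquad a_b(f)=\mu e_f.$$
His formulas for these cells become (1), (3) and the Leibniz rule. For example, $\partial V_x=v_++\mu v_-M_o^{-1}$ and $\partial U_x=-M_ou_--\mu u_+$.

At a triple point $f$, put $x=tb^+$. Collecting the terms in $x$ in [M1, §§2, 10] gives
$$\partial V_f=V_xQ+\cdots,\qquad\partial U_f=\mu Q^{-1}U_x+\cdots,\qquad\partial a_3(f)=\pm a_2(x)+\cdots.$$
Here $Q$ is $1$, $M_{m^+}$, $M_h$ or $M_hM_{m^-}$ for $\varepsilon\delta$ equal to $--$, $-+$, $+-$ or $++$ respectively. After a tame rescaling, each of his four faces has the form
$$\partial u_f=u_x-\alpha,\qquad\partial v_f=v_x-\beta,\qquad\partial e_f=e_x-\epsilon,\tag{5}$$
with $\alpha,\beta$ free of $x$, and $\epsilon$ free of $e_x$. Our face (4) also has this form. In all five cases $\partial^2=0$ holds identically in the labels (see [M1, §§2, 10] for his). We show that any two such faces differ by a tame substitution.

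Regard the seven sheet labels and five curve labels as distinct. Let $T$ consist of the seven vertices and the four edges other than $x$. Each of these edges cancels its terminal vertex. So $\mathcal A(T)$ has no homology in positive degrees.

The same holds for $\mathcal C(T)_{01}$ and $\mathcal C(T)_{10}$. Indeed, add an isolated vertex $j$. They become direct summands of the resulting algebra via $w\mapsto v_jw$ and $w\mapsto wu_j$.

Two choices of $\alpha$ in (5) differ by a cycle, hence by a boundary. Adding an element of $\mathcal C(T)$ to $u_f$ makes them agree. Do the same for $\beta$.

The two choices of $\epsilon$ now differ by a cycle in the algebra obtained from $T$ by adjoining $u_x,v_x,u_f,v_f$. This algebra has no homology in positive degrees: cancel the pairs in the proof of Lemma 2(b) other than $(e_f,e_x)$. So a substitution in $e_f$ makes them agree.

These substitutions change only the generators of $f$, and do so triangularly. They remain tame when labels are identified, and they can be made at each triple point. ∎

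**Proof of Theorem B(2).** It remains to construct cellular diagrams.

Create two branch points by move I. Drag one of them along a generic embedded arc $a\subset F$, using move VI whenever it meets a double curve. The lower decker set gains a slit along $a$. Where $a$ crosses an upper decker curve, the corresponding lower curve gains a small curl. Each curl adds one disc sheet and does not change the topology of the other sheets. No closed double curve is created.

First add a slit to each closed sheet. If a sheet is not a disc, take $a$ to be a nonseparating proper arc in it, extended slightly at both ends. This lowers $b_1(S)$. Finally, cut each closed double curve using a short arc across its lower preimage. After finitely many steps the diagram is cellular. ∎

**Proof of Theorem A.** The first assertion follows from Proposition 4. For the second, put
$$e(D)=\#\text{sheets}-\#\text{double curves}+\#\text{triple points}+\#\text{positive branch points}.$$
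Count the generators of $CR^{\varepsilon\delta}(D)$ with sign $(-1)^{\deg}$. Ordered pairs of labels contribute $e^2$. Removing the diagonal sheet pairs and adding the one-index generators contributes $-e$. The total is $e^2-e$.

This number is clearly invariant under stable tame isomorphism. It is also a quasi-isomorphism invariant. To see this, set $\mu=1$ and tensor with $\mathbb Q$. Augmentations exist, for example $a_{11}(j,j')\mapsto2$. For any augmentation, $\operatorname{Tor}^{CR}(\mathbb Q,\mathbb Q)$ has Euler characteristic $1-(e^2-e)$.

In the unbounded region of $D$, place three round spheres that meet transversally with two triple points. Give them three distinct constant heights. They contribute $1+2+4=7$ sheets and $1+4=5$ double curves.

Join each sphere to $D$ by a thin tube in the unbounded region, and orient the spheres compatibly. This removes three sheets. The spheres bound disjoint 3-balls at their respective heights, so the surface-knot is unchanged. But $e$ increases by $4-5+2=1$. Iterating gives infinitely many values of $e^2-e$. ∎

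For the trivial 2-knot, the round diagram gives $CR=\mathbb Z[\mu^{\pm1}]$. The modified diagram has the same $H_0$ but is not quasi-isomorphic to it. So even the homology of $CR$ depends on the diagram.

## 6. Degree zero

We adapt the group-ring argument of [CELN]. Let $F$ be connected and put $G=\pi_1(\mathbb R^4\setminus F)$. The Wirtinger presentation has generators $x_j$, constant on sheets, and relations $x_+=x_ox_-x_o^{-1}$. Fix a vertex $0$ of $\widehat F$, and put $m=x_0$.

Define $g_j\in G$ for the vertices of $\widehat F$ by transport from $g_0=1$. Keep $g$ constant along sheet edges, and put
$$g_+=x_og_-m^{-1}$$
along crossing edges. This rule preserves the equation $x_j=g_jmg_j^{-1}$.

The rule is consistent around every face. At a triple point this is the relation $x_hx_{m^-}=x_{m^+}x_h$. At a branch point it is $x_jg_jm^{-1}=g_j$. Since $\widehat F$ is simply connected, $g_j$ is well defined.

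The element $\iota(\lambda)=g_{0\lambda}$ commutes with $m$. Uniqueness of transport gives $g_{j\lambda}=g_j\iota(\lambda)$. Hence
$$t\mapsto m,\qquad\lambda\mapsto\iota(\lambda),\qquad u_j\mapsto g_j(1-m),\qquad v_j\mapsto g_j^{-1}$$
defines a ring map $\Psi:H_0\widehat{\mathcal A}\to\mathbb Z[G]$.

In the other direction, $x_j\mapsto M_j$ defines a ring map $\mathbb Z[G]\to H_0\mathcal C_{00}$. Induction along edges gives $u_j=g_ju_0$ and $v_j=v_0g_j^{-1}$ in homology. Consequently,
$$H_0\widehat{\mathcal A}=\Lambda+v_0\mathbb Z[G]u_0,\qquad\Psi(v_0ru_0)=r(1-m).\tag{6}$$

**Proof of Theorem C.** Suppose $G=\langle m\rangle$. Since $v_0m^nu_0=t^n(1-t)$, the ring $H_0\widehat{\mathcal A}$ is a quotient of $\Lambda$. So $t$ is central.

Conversely, if $t$ is central, then (6) gives $(mg-gm)(1-m)=0$ for all $g\in G$. As $m$ has infinite order, $1-m$ is not a zero divisor. So $m$ is central. Its conjugates generate $G$, hence $G=\langle m\rangle$. ∎

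For a 2-knot, $\Lambda=\mathbb Z+v_0\mathbb Z[m^{\pm1}]u_0$. If $n+r(1-m)=0$ with $n\in\mathbb Z$, then the augmentation gives $n=0$, and so $r=0$. Thus $\Psi$ is an isomorphism
$$H_0\mathcal A\cong\mathbb Z+\mathbb Z[G](1-m).\tag{7}$$

We will use the following *extension property*. Suppose $m^2$ is central in $G$, and a ring map $\phi$ on (7) sends $1-m^2$ to a central unit. Then $\phi$ extends uniquely to $\mathbb Z[G]$, by
$$r\mapsto\phi(r(1-m^2))\,\phi(1-m^2)^{-1}.$$

## 7. Triple points: proof of Theorem D

### 7.1 A lifting criterion

Fix a prime $\ell\equiv3\pmod4$. Put $k=\mathbb Z[i,\tfrac12]$ and $\mathbb F=k/\ell$, which is a field. Define a dg $k$-algebra
$$\mathcal E=\begin{pmatrix}k&\mathbb FX&\mathbb FZ\\0&k&kX'\oplus kY\\0&0&k\end{pmatrix}$$
by
$$|X|=|X'|=0,\quad|Y|=|Z|=1,\quad XX'=0,\quad XY=Z,\quad\partial Y=\ell X',\quad\partial Z=0.$$
Regard $\mathcal E$ as a category with two objects and all morphism complexes equal to $\mathcal E$. Take $t$ to be $\tau=\operatorname{diag}(i,-i,i)$. Note that $1-\tau$ is invertible.

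The elements $g=1+\xi_gX+nX'$ form an abelian group, which conjugation by $\tau$ inverts. Each gives a point $\langle g\rangle=(g(1-\tau),g^{-1})$, and $\langle g\rangle*\langle h\rangle=\langle h^2g^{-1}\rangle$.

An *$s$-colouring* is a function $\xi$ from the sheets to $\mathbb F$ with $\xi_+=s\xi_-+(1-s)\xi_o$. Let $\xi,\eta$ be $(-1)$-colourings, and lift $\eta$ to a $k$-valued function $\tilde\eta$ on the sheets. The assignment
$$j\mapsto\langle1+\xi_jX+\tilde\eta_jX'\rangle\tag{8}$$
defines a ring map $\phi_{\xi,\eta}:H_0\mathcal A\to H_0\mathcal E$. For each double curve put $\kappa=(\tilde\eta_++\tilde\eta_--2\tilde\eta_o)/\ell$, and set
$$\Theta=\sum_{\text{triple points }f}\operatorname{sign}(f)\,(\xi_b-\xi_{m^-})\,\kappa_{tm}\ \in\mathbb F.$$

**Proposition 5.** Suppose $F$ is connected and all its $(\pm i)$-colourings are constant. Then $\phi_{\xi,\eta}$ is induced by a dg map $\mathcal A\to\mathcal E$ with $t\mapsto\tau$ if and only if $\Theta=0$.

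*Proof.* **Step 1: (8) extends to a dg functor $\mathcal C\to\mathcal E$ exactly when $\Theta=0$.**

Since $\mathcal E_2=0$ and $1-\tau$ is invertible, (1) shows that a path $\langle g\rangle\to\langle g'\rangle$ is determined by its first component. Such paths exist exactly when $g'=g+\ell\kappa X'$ for some $\kappa\in k$. They are given by
$$\alpha=g(\kappa Y+zZ)(1-\tau),\qquad\beta=-(\kappa Y+zZ),\qquad z\in\mathbb F.$$
Call $z$ the *weight* of the path. Weights add under composition.

The operation $*\langle h\rangle$ sends this $\alpha$ to $h^2g^{-1}(-\kappa Y+zZ)(1-\tau)$. So it preserves weight.

For a path $\gamma$ starting at $\langle h\rangle$ with parameters $(\kappa,z)$, we find $N=2i\kappa hY$. By (2), the first component of $\langle g\rangle*\gamma$ is $2\kappa hY(1-\tau)$. Its weight is therefore $2(\xi_g-\xi_h)\kappa$.

An extension of (8) is a choice of weights on the edges that gives the two sides of every face equal weight. View the weights as a cellular 1-cochain $z$ on $F$. Sheet edges have $\kappa=0$. So the condition is $\delta z=w$, where $w$ vanishes except on the triple-point squares. By (4), its value there is
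$$2(\xi_{b*h}-\xi_{m^-*h})\kappa_{tm}=-2(\xi_b-\xi_{m^-})\kappa_{tm}.$$
Up to one overall sign, the orientation of such a square differs from that of $F$ by the sign of the triple point. Since $H^2(F;\mathbb F)=\mathbb F$, a solution exists exactly when $\Theta=0$.

This proves the "if" direction.

**Step 2: a lift on $\mathcal A$ gives an extension on $\mathcal C$.**

Let $\chi:\mathcal C\to\mathbb F$ be the augmentation $t\mapsto i$, $u_j\mapsto1-i$, $v_j\mapsto1$. Let $L\mathcal A$ and $L\mathcal C$ be the linearized complexes over $\mathbb F$. They are the targets of the universal $\chi$-derivations $d$ with $dt=0$.

The complex $L\mathcal C$ is spanned by the $du_\sigma,dv_\sigma,de_\sigma$, with relations $du_j+(1-i)dv_j=0$ at vertices. The map $L\mathcal A\to L\mathcal C$ is onto in positive degrees.

The complexes $U=\mathcal C_{01}\otimes_{\mathcal A}\mathbb F$ and $V=\mathbb F\otimes_{\mathcal A}\mathcal C_{10}$ have bases $u_\sigma$ and $v_\sigma$. Let $U',V'$ be the kernels of $\chi$ on them. If $\chi(u)=\chi(v)=0$, the Leibniz rule shows that $d(vu)$ depends only on the classes of $u$ and $v$ in $U$ and $V$. Comparing bases, the chain map $v\otimes u\mapsto d(vu)$ identifies
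$$V'\otimes U'=\ker(L\mathcal A\to L\mathcal C).$$

For a crossing edge $x$, the differentials in $U$ and $V$ are
$$\partial u_x=u_++iu_--(1+i)u_o,\qquad\partial v_x=v_+-iv_--(1-i)v_o.$$
So the hypothesis on colourings says that $H_0U'=H_0V'=0$. Hence $H_1(V'\otimes U')=0$. By the long exact sequence,
$$H^2(L\mathcal C)\to H^2(L\mathcal A)\quad\text{is injective.}\tag{9}$$

Let $\psi:\mathcal C\to\mathcal E$ be the graded functor given by (8) with all weights zero. Its defect $\omega=\psi\partial-\partial\psi$ is a $\chi$-derivation with values in $\mathbb FZ$. It is a 2-cocycle on $L\mathcal C$.

Suppose $\phi:\mathcal A\to\mathcal E$ is a lift. We may assume that $\phi=\psi$ in degree 0. Indeed, choose $s(a)$ with $\partial s(a)=\psi(a)-\phi(a)$ for each generator $a$ of degree 0. Extend by $s(t)=0$ and $s(ab)=s(a)\psi(b)+\phi(a)s(b)$. Then replace $\phi$ by the dg map $\phi+\partial s+s\partial$.

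Now $\phi-\psi$ takes values in the degree-one cycles $\mathbb FZ$. It is a $\chi$-derivation on $\mathcal A$, and $\omega=-(\phi-\psi)\partial$ there. By (9), $\omega=-\nu\partial$ for some $\chi$-derivation $\nu:\mathcal C\to\mathbb FZ$ supported in degree 1. Then $\psi+\nu$ is a dg functor extending (8). Step 1 gives $\Theta=0$. ∎

### 7.2 The examples

Let $K_\ell$ be the 2-twist spin of the $(2,\ell)$ torus knot. We use two known facts.

- Its group is $\langle m,y\mid y^\ell=1,\ mym^{-1}=y^{-1}\rangle$, with meridian $m$ [Z].
- For every nonconstant Fox $\ell$-colouring, the signed sum over triple points of Mochizuki's cocycle [Mo]
$$(a-b)\,\frac{(2c-b)^\ell+b^\ell-2c^\ell}{\ell}$$
is nonzero modulo $\ell$. Here $a,b,c$ are the colours of $b^{--},m^-,h$. This is due to Asami and Satoh [AS]; see also [T, §3].

Put $K_\ell^+=K_\ell$. Define $K_\ell^-$ by reflecting a diagram of $K_\ell$ together with its normals, keeping the heights. This preserves the Wirtinger presentation and reverses the signs of the triple points.

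Choose distinct primes $\ell_1,\dots,\ell_N\equiv3\pmod4$. Following [T], put
$$F_\sigma=\mathop{\#}_{a=1}^N\big(K_{\ell_a}\#K_{\ell_a}^{\sigma_a}\big),\qquad\sigma\in\{\pm\}^N,$$
with all sums made on one base sheet. These knots have identical quandle presentations and the same pair $(G,m)$. By (7), they have the same $H_0\mathcal A$.

Fix $\ell=\ell_a$. We show that $\mathcal A(F_\sigma)$ determines $\sigma_a$.

The element $m^2$ is central, so all Wirtinger generators have the same square. An $s$-colouring $\xi$ represents $x_j$ by the affine map $w\mapsto sw+(1-s)\xi_j$. For $s=\pm i$, the square of this map has the unique fixed point $\xi_j$. So $\xi$ is constant, and Proposition 5 applies.

Let $\phi:H_0\mathcal A\to H_0\mathcal E$ be a ring map with $t\mapsto\tau$. It extends to $\mathbb Z[G]$ by the extension property. For the generator $y$ of any summand, the diagonal entries of $\phi(y)$ have odd order and square 1. So they equal 1. It follows that $\phi(y)=1$ for the summands belonging to other primes. For the two summands belonging to $\ell$,
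$$\phi(y_r)=1+b_rX+c_rX'\qquad(r=1,2).$$

On the $r$-th of these summands, write $g_j=y_r^{n_r(j)}$ with $0\le n_r(j)<\ell$. Put $n_r=0$ elsewhere. Then $n_r$ is a nonconstant Fox colouring. We choose $y_1,y_2$ so that $n_1,n_2$ correspond to the same colouring of $K_\ell$.

We have $\phi=\phi_{\xi,\eta}$, where $\xi=\sum b_rn_r$ and $\eta=\sum c_rn_r$. Choose lifts $\tilde c_r\in k$, and take $\tilde\eta=\sum\tilde c_r\,n_r^\ell$. On the $r$-th summand, each term of $\Theta$ is then $b_rc_r$ times the signed value of Mochizuki's cocycle. So $\Theta$ is a nonzero multiple of $b_1c_1+\sigma_ab_2c_2$. Therefore
$$\phi\text{ lifts to a dg map}\iff b_1c_1+\sigma_ab_2c_2=0.\tag{10}$$

To extract the sign, we force the products $b_rc_r$ to be squares in $\mathbb Z/\ell$. Let $\zeta=e^{2\pi i/\ell}$ and $\varpi=(\zeta-\zeta^{-1})/2$, so that $k[\zeta]/\varpi=\mathbb F$. Let $\mathcal R\subset M_2(k[\zeta])$ be the ring of matrices whose off-diagonal entries are divisible by $\varpi$. Consider the following property of $\mathcal A$.

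> $(*_\ell)$ There are a dg map $\phi:\mathcal A\to\mathcal E$ with $t\mapsto\tau$ and a ring map $\rho:H_0\mathcal A\to\mathcal R$ with $t\mapsto\operatorname{diag}(i,-i)$ such that, as functions $H_0\mathcal A\to\mathbb F$,
> $$\phi_{12}=\rho_{12}/\varpi\ne0,\qquad\phi_{23}=\rho_{21}/\varpi.$$

Our DGAs are semifree under $\Lambda$. So a zigzag of quasi-isomorphisms between two of them yields quasi-isomorphisms in both directions that fix $t$. Hence $(*_\ell)$ is a quasi-isomorphism invariant.

**If $\sigma_a=-$, then $(*_\ell)$ holds.** Take $b_r=c_r=1$. This map lifts by (10). Put
$$\rho(y_1)=\rho(y_2)=\begin{pmatrix}(\zeta+\zeta^{-1})/2&\varpi\\\varpi&(\zeta+\zeta^{-1})/2\end{pmatrix},$$
and send the other generators $y$ to 1. This matrix has eigenvalues $\zeta^{\pm1}$ and is inverted by conjugation by $\operatorname{diag}(i,-i)$. So $\rho$ is a representation of $G$. The required equalities hold on generators. Both sides obey the same Leibniz rule, so they hold everywhere.

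**If $\sigma_a=+$, then $(*_\ell)$ fails.** Suppose $\phi$ and $\rho$ exist, and extend both to $\mathbb Z[G]$. The equalities persist, because both maps send $1-m^2$ to 2.

The relations of $G$ force $\rho(y_r)$ to have determinant 1 and equal diagonal entries. Its eigenvalues are $\zeta^{\pm d_r}$ for some integer $d_r$. Computing the determinant gives
$$b_rc_r\equiv\left(\frac{\zeta^{d_r}-\zeta^{-d_r}}{\zeta-\zeta^{-1}}\right)^2\equiv d_r^2\pmod\varpi.$$
By (10), $d_1^2+d_2^2\equiv0\pmod\ell$. Since $\ell\equiv3\pmod4$, both $d_r$ vanish modulo $\ell$.

So $\rho(y_r)$ is unipotent of finite order, and hence is the identity. Then $b_1=b_2=0$, so $\phi_{12}=0$. This is a contradiction.

Thus $\mathcal A(F_\sigma)$ determines every $\sigma_a$, which proves Theorem D. ∎

## References

- [AS] S. Asami, S. Satoh, *An infinite family of non-invertible surfaces in 4-space*, Bull. London Math. Soc. 37 (2005), 285–296.
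- [BEY] Yu. Berest, A. Eshmatov, W.-K. Yeung, *Perverse sheaves and knot contact homology*, arXiv:1610.02438.
- [CJKLS] J. S. Carter, D. Jelsovsky, S. Kamada, L. Langford, M. Saito, *Quandle cohomology and state-sum invariants of knotted curves and surfaces*, Trans. Amer. Math. Soc. 355 (2003), 3947–3989.
- [Ch] Yu. Chekanov, *Differential algebra of Legendrian links*, Invent. Math. 150 (2002), 441–483.
- [CELN] K. Cieliebak, T. Ekholm, J. Latschev, L. Ng, *Knot contact homology, string topology, and the cord algebra*, arXiv:1601.02167.
- [Co] A. Conway, preprint (2026), Theorem 1.1, as cited in M. Jabłonowski, arXiv:2612.06088.
- [CP] A. Conway, M. Powell, *Embedded surfaces with infinite cyclic knot group*, Geom. Topol. 27 (2023).
- [EENS] T. Ekholm, J. Etnyre, L. Ng, M. Sullivan, *Knot contact homology*, Geom. Topol. 17 (2013), 975–1112.
- [FQ] M. Freedman, F. Quinn, *Topology of 4-Manifolds*, Princeton University Press, 1990.
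- [M1] H. Matsuda, *2-knot homology and Roseman move*, arXiv:1909.07024.
- [M2] H. Matsuda, *2-knot homology and Yoshikawa move*, arXiv:1909.07020.
- [Mo] T. Mochizuki, *Some calculations of cohomology groups of finite Alexander quandles*, J. Pure Appl. Algebra 179 (2003), 287–330.
- [Ng1] L. Ng, *Knot and braid invariants from contact homology II*, with an appendix joint with S. Gadgil, Geom. Topol. 9 (2005), 1603–1637.
- [Ng2] L. Ng, *Framed knot contact homology*, Duke Math. J. 141 (2008), 365–406.
- [O] Y. Okamoto, *Toward a topological description of Legendrian contact homology of unit conormal bundles*, arXiv:2212.13705.
- [R] D. Roseman, *Reidemeister-type moves for surfaces in four-dimensional space*, Banach Center Publ. 42 (1998), 347–380.
- [T] K. Tanaka, *Inequivalent surface-knots with the same knot quandle*, arXiv:math/0512099.
- [Y] W.-K. Yeung, *Relative Calabi–Yau completions*, arXiv:1612.06352 (2016 version).
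- [Z] E. C. Zeeman, *Twisting spun knots*, Trans. Amer. Math. Soc. 115 (1965), 471–495.
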